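# A short proof of the Friedberg–Goldberg theorem on local coefficients for non-generic representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedberg and Goldberg attached local coefficients to representations of $p$-adic orthogonal and unitary groups whose supercuspidal support has a minimal Bessel model. We give a short proof. The key point is that, in such a model, the representation $\omega$ of the reductive stabilizer has compactly supported matrix coefficients. For every such $\omega$ the Bessel functor is exact, and one dimension count shows that it commutes with parabolic induction. Holomorphy of the Bessel functional and existence of the local coefficient follow formally.

## 1. Introduction

Shahidi [Sh] defined local coefficients for generic representations, building on work of Rodier [Ro] and Casselman–Shalika [CS] on Whittaker models. Friedberg and Goldberg [FG] extended the definition to minimal Bessel models. Their main theorem is the Theorem of their introduction, made precise as Theorem 3.8. (We use the numbering of the arXiv version.) Its proof has three parts:

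- an analysis of double cosets by signed permutations (2.2–2.17);
- the construction of a functional, and its continuation by the theorems of Bernstein and Banks (3.1–3.6);
- a reduction to the supercuspidal case by factoring intertwining operators (3.7–3.8).

I know of no other proof, but later work bears on parts of it. Uniqueness of Bessel models, a standing hypothesis in [FG], is now a theorem [AGRS, W2, GGP]. Ginzburg, Rallis and Soudry [GRS, Theorem 5.1] computed, by double cosets, the Bessel twisted Jacquet modules of representations induced from maximal parabolic subgroups. Bessel multiplicities of induced representations are studied in [GGP, §15] and [MW], and models of least rank in [JZ].

**What is new.** We use minimality only once, to prove that $\omega$ is compact (§6). We prove everything else for all compact $\omega$, whether or not the model is minimal. The double coset analysis becomes Lemma 3, which treats all the groups and parabolic subgroups together. No continuation principle and no reduction to the supercuspidal case is needed. The only result on Bessel models that we quote is the uniqueness assumed in [FG].

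Some ideas are borrowed. The open-cell method is that of [Ro, CS]. The universal unramified twist in §5 is a standard device; see [GK] for the Whittaker case. Section 6 refines, for a fixed $\omega$, the "tower property" of descent theory [GRS].

## 2. Definitions and statements

Let $F$ be a $p$-adic field, and let $E$ be $F$ or a quadratic extension of $F$. For a nondegenerate symmetric, respectively Hermitian, space $V$ over $E$, write $G(V)$ for $SO(V)$, respectively $U(V)$. Forms are linear in the first variable. Put $G=G(V)$ and fix a nontrivial character $\psi$ of $E$. Representations are smooth, and a subscript denotes unnormalized coinvariants.

For a totally isotropic subspace $Y\subset V$, let $N_Y(V)\subset G(V)$ be the subgroup acting trivially on $Y$ and on $Y^\perp/Y$. Call an irreducible representation of $G(V)$ *compact* if its $N_Y(V)$-coinvariants vanish for all $Y\ne0$. Equivalently, it is supercuspidal and $G(V)\ne SO(1,1)$. Equivalently again, its matrix coefficients have compact support, since $SO(1,1)$ is the only $G(V)$ with noncompact centre.

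### 2.1. Models

A *Bessel datum* $(e_1,\dots,e_\ell;a)$ consists of:

- a basis $e_1,\dots,e_\ell$ of a totally isotropic space $X$;
- a dual basis $f_1,\dots,f_\ell$ of a totally isotropic space $X^*$;
- an anisotropic vector $a\in W=(X+X^*)^\perp$.

Put $D=W\cap a^\perp$ and $H=G(D)$. Let $Q$ be the stabilizer of the flag $X_i=\operatorname{span}(e_1,\dots,e_i)$, and $U$ its unipotent radical. Then
$$R=HU=\{g\in G:\ ge_i\in e_i+X_{i-1}\ (i\le \ell),\ \ ga\in a+X\}.$$
The projection $R\to H$ is the action on $(X+Ea)^\perp/X\cong D$. The formula
$$\chi(g)=\psi\Big(\sum_{i<\ell}\langle ge_{i+1},f_i\rangle+\langle ga,f_\ell\rangle\Big)$$
defines a character of $R$ trivial on $H$. If $\ell=0$, then $U=1$ and $\chi=1$.

For quasi-split $G$ we also allow *Whittaker data*: $Q$ is a Borel subgroup, $\chi$ is nondegenerate, and $H=1$. A Bessel datum with $G(W)=SO(1,1)$ is a Whittaker datum, and in §§2.2–5 we treat it as one.

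Fix an irreducible representation $\omega$ of $H$. An *$(\omega,\chi)$-model* of a representation $\tau$ of $G$ is a nonzero $R$-map $\tau\to\omega\otimes\chi$.

A hyperbolic pair $y,y^*\in D$ gives a deeper datum $(e_1,\dots,e_\ell,y;a)$, with groups $U'$ and $H'\subset H$ and character $\chi'$. The model is *minimal* if, for every such pair, the $H'$-modules $\omega|_{H'}$ and $\tau_{U',\chi'}$ have no common irreducible quotient. Whittaker models count as minimal. Every model that is minimal in the sense of [FG] is minimal in this sense (§7).

### 2.2. Induced representations

Extend the $e_i,f_i$ to a maximal hyperbolic system. This fixes a diagonal split torus and an upper triangular minimal parabolic subgroup contained in $Q$. We induce from standard *lower* triangular parabolic subgroups $P=MN$. Write
$$M=GL_{n_1}(E)\times\dots\times GL_{n_s}(E)\times G(V_0),\qquad n=\sum n_i,$$
where $V_0$ is the subspace fixed by the split centre of $M$.

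Call $P$ and $M$ *adapted* if $V_0\supset W$, that is, if $n\le\ell$. For a Whittaker datum every $P$ is called adapted. Let $\bar N$ be the unipotent radical opposite to $N$. For adapted $P$ we have
$$\bar N\subset U,\qquad R=R_M\bar N\ \text{ with }R_M=R\cap M,\qquad PQ=P\bar N .$$
The pair $(R_M,\chi)$ consists of Whittaker data on the general linear factors and a datum on $G(V_0)$ with the same group $H$. For a representation of $M$, minimality refers to the factor $G(V_0)$.

Unramified characters of $M$, including $\delta_P$, are trivial on $R_M$. Indeed, $U\cap M$ is unipotent, and $H$ lies in $G(V_0)$, which has compact centre.

Put $\xi=\tilde\omega\otimes\chi^{-1}$. For a representation $\sigma$ of $M$, or just of $R_M$, put
$$J_M(\sigma)=(\sigma\otimes\xi)_{R_M}.$$
Linear forms on $J_M(\sigma)$ are called *Bessel functionals*. They are the same as $R_M$-maps $\sigma\to\omega\otimes\chi$.

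For $\nu\in\mathfrak a_{M,\mathbb C}^*$, let $\pi_\nu$ be the corresponding unramified twist of $\pi$. Put $I(\nu,\pi)=\operatorname{Ind}_P^G\pi_\nu$ (normalized induction). Restriction to a good maximal compact subgroup $K$ identifies all these spaces with one space $I_K$. The words *polynomial* and *rational* refer to functions on the complex torus of unramified characters of $M$. Such functions are entire, respectively meromorphic, in $\nu$. Haar measures are fixed throughout.

### 2.3. Weyl elements

Let $P'=M'N'$ be another lower parabolic subgroup. Let $w\in G$ represent a Weyl element carrying the simple roots of $M$ onto those of $M'$. Put $w\pi=\pi(w^{-1}\cdot w)$. The standard intertwining operator $A(\nu,\pi,w):I(\nu,\pi)\to I(w\nu,w\pi)$ is the continuation of
$$A(\nu,\pi,w)f(g)=\int_{N'\cap w\bar Nw^{-1}}f(w^{-1}ug)\,du .$$

We must also carry a Bessel functional $\lambda$ from $\pi$ to $w\pi$; this normalization is implicit in [FG]. We have $wV_0=V_0$, so $M'$ is adapted. Moreover, there is $m_w\in M'$ such that $m_ww$ conjugates $(R_M,\xi)$ to $(R_{M'},\xi)$:

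- On the general linear factors, all nondegenerate characters are conjugate under diagonal matrices.
- On $V_0$, we can make $m_ww$ the identity unless $G$ is orthogonal and $\det(w|_{V_0})=-1$. In that case the datum on $G(V_0)$ is a Bessel datum. We make $m_ww$ equal to $1$ on $D$ and to $-1$ on its odd-dimensional complement in $V_0$. This isometry centralizes $H$ and preserves $\chi$.

Fix $m_w$ independently of $\pi$, with $m_w=1$ when possible. We give $w\pi$ the functional $\lambda\circ\big((w\pi)(m_w^{-1})\otimes1\big)$.

### 2.4. Statements

**Theorem 1 (Friedberg–Goldberg).** *Let $M_*\subset M$ be adapted, and let $\rho$ be an irreducible supercuspidal representation of $M_*$ with a minimal $(\omega,\chi)$-model. The representation of $M$ parabolically induced from $\rho$ has exactly one composition factor $\pi$ with a nonzero Bessel functional $\lambda$. For this $\pi$ the following hold.*

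**(a)** *For every $\nu$, the Bessel functionals on $I(\nu,\pi)$ form a one-dimensional space. Exactly one of them, $\Lambda(\nu,\pi)$, satisfies*
$$\Lambda(\nu,\pi)(f\otimes v)=\int_{\bar N}\lambda(f(u)\otimes v)\,\chi(u)^{-1}\,du\tag{1}$$
*for all $f$ supported in $P\bar N$. It is nonzero, and $\nu\mapsto\Lambda(\nu,\pi)(x)$ is polynomial for every $x\in I_K\otimes\xi$.*

**(b)** *For every $w$ as in §2.3 there is a nonzero rational function $C(\nu,\pi,w)$ such that*
$$\Lambda(\nu,\pi)=C(\nu,\pi,w)\,\Lambda(w\nu,w\pi)\circ\big(A(\nu,\pi,w)\otimes1\big).\tag{2}$$
*It depends only on the class of $\pi$ and on the representative $w$.*

We deduce this from the following result.

**Theorem 2.**

**(i)** *If an irreducible supercuspidal representation of $G(V)$ has a minimal $(\omega,\chi)$-model, then $\omega$ is compact.*

**(ii)** *If $\omega$ is compact, then $J_M$ is exact and $J_G\circ\operatorname{Ind}_P^G\cong J_M$ for every adapted $P$. Moreover, (a) and (b) hold for every irreducible $\pi$ with a nonzero Bessel functional $\lambda$.*

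## 3. Standard facts

**(F1) Exactness.** Twisted coinvariants under a unipotent group form an exact functor. An irreducible representation with compactly supported matrix coefficients is injective in the smooth category [BZ1, §2].

**(F2) Frobenius reciprocity and localization.** For a closed subgroup $S$ of $L$, compact induction satisfies $(\operatorname{ind}_S^L\sigma)_L\cong(\sigma\otimes\delta)_S$, where $\delta$ is a positive character [BZ1, 2.29]. Such a character is trivial on unipotent subgroups.

Together with [BZ1, 6.9 and 6.15] this gives the following. Let a linear algebraic group $L$ act on a variety $\mathcal Z$ (we take $F$-points), and let $\mathcal F$ be an equivariant $l$-sheaf. Suppose each point $z$ is fixed by a unipotent subgroup whose coinvariants on $\mathcal F_z$ vanish. Then $\Gamma_c(\mathcal Z,\mathcal F)_L=0$.

**(F3) General linear groups.** Let $\mathcal P_k\subset GL_k(E)$ be the group of matrices with last row $(0,\dots,0,1)$. Let $\mathcal U_k$ be the upper unitriangular group, and put
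$$\theta(z)=\psi\Big(\sum z_{i,i+1}\Big),\qquad \mathcal K_k=\operatorname{ind}_{\mathcal U_k}^{\mathcal P_k}\theta .$$
Suppose a representation $T$ of $\mathcal P_k$ has zero coinvariants under the unipotent radical of each standard maximal parabolic subgroup of $GL_k(E)$. Then $T\cong\mathcal K_k\otimes T_{\mathcal U_k,\theta}$, naturally in $T$ [BZ2, §3.5].

Also, for $t\ge2$, induction from an irreducible supercuspidal representation of $GL_t\times GL_1$ to $GL_{t+1}$ is irreducible [BZ2, Theorem 4.2].

**(F4) Parabolic induction.** For irreducible $\pi$, the representation $I(\nu,\pi)$ is irreducible on a nonempty Zariski open set of unramified characters ([Sa, Théorème 3.2], [Re, VI.8.5]). The operator $A(\nu,\pi,w)$ is rational and not identically zero [W1, IV.1].

**(F5) Uniqueness.** If $\pi$ is irreducible, then $\dim J_M(\pi)\le1$. This combines uniqueness of Whittaker models [Sk] with uniqueness of Bessel models. The latter is the standing hypothesis 1.4 of [FG], proved in [AGRS], [W2] and [GGP, §15].

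## 4. The Bessel functor commutes with induction

In §§4–5, $\omega$ is compact and $P$ is adapted. The dual of $J_M(\sigma)$ is $\operatorname{Hom}_H(\sigma_{U\cap M,\chi},\omega)$. So by (F1), $J_M$ is exact on representations of $R_M$. This includes the case $M=G$.

**Lemma 3.** *Let $g\in G\smallsetminus P\bar N$ and $N^g=g^{-1}Ng$. Then $\xi_{R\cap N^g}=0$.*

*Proof.* The assertion depends only on $PgU$. We may assume that $\chi$ is trivial on $U\cap N^g$, since otherwise it is clear.

Let $\mu$ be the antidominant cocharacter with weights $-s,\dots,-1$ on the successive general linear blocks of $M$ and weight $0$ on $V_0$. Its centralizer is $M$, and its positive root groups generate $N$. Put $\mu^g=g^{-1}\mu g$. Since $g\notin M$, we have $\mu^g\ne\mu$.

For a Whittaker datum, the Bruhat decomposition lets us take $g$ to be a Weyl element. Our assumption on $\chi$ then says that no simple root is positive on $\mu^g$. So $\mu^g$ is antidominant and equals $\mu$, a contradiction.

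For a Bessel datum, the Bruhat decomposition lets us take $g=\gamma h$, with $\gamma$ a Weyl element and $h\in G(W)$. Grade $V$ by the weights of $\mu^g$. For $i\le\ell$, the vectors $e_i$ and $f_i$ are homogeneous, say of degrees $d_i$ and $-d_i$. The subspace $W=\bigoplus W(d)$ is graded. The group $N^g$ consists of the $x\in G$ such that $x-1$ strictly raises degrees.

For $y$ orthogonal to $e_1,f_1,\dots,e_i,f_i$, put
$$u_i(y)=\exp\big(v\mapsto\langle v,y\rangle e_i-\langle v,e_i\rangle y\big)\in U .$$
If $y$ is homogeneous and $d_i+\deg y>0$, then $u_i(y)\in N^g$. Also
$$\chi(u_i(y))=\psi(\langle e_{i+1},y\rangle)\quad(i<\ell),\qquad \chi(u_\ell(y))=\psi(\langle a,y\rangle).$$

Taking $y\in Ef_{i+1}$ gives $d_i\le d_{i+1}$. Taking $i=\ell$ shows that $a$ is orthogonal to $W(d)$ for all $d>-d_\ell$, so $a\in W(\ge d_\ell)$. Since $a$ is anisotropic, $d_\ell$ cannot be positive. Thus
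$$d_1\le\dots\le d_\ell\le0 .$$
Let $Y=W(>0)$, a totally isotropic space. Counting the dimension of the negative part of $V$ gives
$$\#\{i:d_i<0\}+\dim Y=n\le\ell.\tag{3}$$

If $Y=0$, then $\mu^g$ is diagonal and has the same weights as $\mu$, in the same order. This contradicts $\mu^g\ne\mu$.

So $Y\ne0$, and (3) forces $d_\ell=0$. Hence $a\in W(\ge0)$, which means $Y\subset D$. Now $N_Y(D)\subset N_Y(W)\subset N^g$, and $\tilde\omega_{N_Y(D)}=0$ because $\tilde\omega$ is compact. ∎

**Proposition 4.** *Let $\sigma$ be any smooth representation of $M$. Let $I=\operatorname{Ind}_P^G\sigma$, and let $I^0\subset I$ consist of the functions supported in $P\bar N$. The inclusion $I^0\subset I$ and the map*
$$f\otimes v\longmapsto\int_{\bar N}\chi(u)^{-1}f(u)\otimes v\,du$$
*induce isomorphisms, natural in $\sigma$,*
$$J_G(I)\ \xleftarrow{\ \sim\ }\ J_G(I^0)\ \xrightarrow{\ \sim\ }\ J_M(\sigma).$$

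*Proof.* The space $(I/I^0)\otimes\xi$ is the space of sections of an $R$-equivariant sheaf on the complement of the open cell in $P\backslash G$. Its stalk at $Pg$ is $\sigma\otimes\xi$, and $R\cap N^g$ acts trivially on the first factor. By Lemma 3 and (F2), $J_G(I/I^0)=0$. Exactness gives the first isomorphism.

Restriction to $\bar N$ identifies $I^0$ with $C_c^\infty(\bar N)\otimes\sigma$. So the integral identifies $(I^0\otimes\xi)_{\bar N}$ with $\sigma\otimes\xi$. This identification is $R_M$-equivariant, because $\delta_P=1$ on $R_M$. Taking $R_M$-coinvariants gives the second isomorphism. ∎

## 5. Holomorphy and the local coefficient

We now finish the proof of Theorem 2(ii).

*Proof of (a).* Unramified characters are trivial on $R_M$, so $J_M(\pi_\nu)=J_M(\pi)$. This space is a line by (F5). Proposition 4 therefore gives all of (a) except the dependence on $\nu$.

Let $B$ be the ring of polynomial functions on the torus of unramified characters. Let $M$ act on $B$ by the universal unramified character. Then $\operatorname{Ind}_P^G(\pi\otimes B)=I_K\otimes B$, and Proposition 4 gives a map
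$$\Lambda_B:\ J_G\big(\operatorname{Ind}_P^G(\pi\otimes B)\big)\cong J_M(\pi)\otimes B\xrightarrow{\ \lambda\otimes1\ }B .$$
Evaluation at $\nu$ is an $M$-map $\pi\otimes B\to\pi_\nu$. By naturality, $\Lambda(\nu,\pi)(x)$ is the value at $\nu$ of the polynomial $\Lambda_B(x\otimes1)$. ∎

*Proof of (b).* Wherever $A(\nu,\pi,w)$ is regular, $\Lambda(w\nu,w\pi)\circ(A(\nu,\pi,w)\otimes1)$ is a Bessel functional on $I(\nu,\pi)$. By (a) it equals $c(\nu)\Lambda(\nu,\pi)$ for a scalar $c(\nu)$. Evaluating at a vector $x$ with $\Lambda(\nu,\pi)(x)\not\equiv0$ shows that $c$ is rational.

By (F4), for $\nu$ in general position $A(\nu,\pi,w)$ is nonzero and has irreducible target, so it is surjective. Since $\Lambda(w\nu,w\pi)\ne0$, we get $c(\nu)\ne0$ for such $\nu$. Put $C=1/c$.

The functional $\lambda$ is unique up to a scalar, and rescaling it rescales both functionals in (2) by the same factor. So $C$ depends only on the class of $\pi$ and on $w$. ∎

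## 6. Minimality forces compactness

In the proofs of Lemma 5 and Theorem 2(i), induction is unnormalized.

**Lemma 5.** *Let $0\le j<k$. Let $L$ be the group of matrices in $\mathcal P_k$ of the form*
$$\begin{pmatrix}g&0\\x&z\end{pmatrix},\qquad g\in GL_j(E),\quad z\in\mathcal U_{k-j}.$$
*For every irreducible generic representation $\kappa'$ of $GL_j(E)$, the representation $\kappa'(g)\theta(z)$ of $L$ is a quotient of $\mathcal K_k|_L$.*

*Proof.* The set $\mathcal U_kL$ consists of the elements of $\mathcal P_k$ whose lower right block lies in $\mathcal U_{k-j}$. It is therefore closed. So restriction of functions maps $\mathcal K_k$ onto $\operatorname{ind}_{\mathcal U_j\times\mathcal U_{k-j}}^L\theta$.

By (F2), the $L$-maps from this representation to $\kappa'\otimes\theta$ form the dual of $(\tilde\kappa'\otimes\theta)_{\mathcal U_j}$. That space is nonzero because $\tilde\kappa'$ is generic. ∎

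*Proof of Theorem 2(i).* Let $\tau$ be irreducible supercuspidal with an $(\omega,\chi)$-model, and suppose $\omega$ is not compact. We show that the model is not minimal.

Choose a nonzero totally isotropic $Y\subset D$, of least dimension $t$, with $\omega_{N_Y(D)}\ne0$. Write $D=Y\oplus D_0\oplus Y^*$ and $H_0=G(D_0)$. Let $\kappa\otimes\eta$ be an irreducible quotient of the $GL(Y)\times H_0$-module $\omega_{N_Y(D)}$. Since $t$ is least, $\kappa$ is supercuspidal.

Choose dual bases $y_i,y_i^*$ of $Y,Y^*$. Use the pair $y_t,y_t^*$ to form the deeper datum $(e_1,\dots,e_\ell,y_t;a)$. Its reductive group is $H'=G(D')$, where $D'$ is the orthogonal complement of that pair in $D$. The stabilizer of $Y'=\operatorname{span}(y_1,\dots,y_{t-1})$ in $H'$ is
$$Q'=(GL(Y')\times H_0)\,N_{Y'}(D').$$
For an irreducible generic representation $\kappa'$ of $GL(Y')$, put
$$\omega'=\operatorname{Ind}_{Q'}^{H'}(\kappa'\otimes\eta).$$
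It suffices to find nonzero $H'$-maps to $\omega'$ from both $\omega$ and $\tau_{U',\chi'}$, and to choose $\kappa'$ so that $\omega'$ is irreducible.

**Step 1: a map from $\omega$.** By (F3), $\kappa|_{\mathcal P_t}$ is a nonzero multiple of $\mathcal K_t$. By Lemma 5 with $(j,k)=(t-1,t)$, it maps onto $\kappa'$ as a $GL(Y')$-module. Since $N_{Y'}(D')\subset N_Y(D)$, the composite
$$\omega\to\kappa\otimes\eta\to\kappa'\otimes\eta$$
is a nonzero $Q'$-map. Frobenius reciprocity gives a nonzero $H'$-map $\omega\to\omega'$.

**Step 2: a map from $\tau_{U',\chi'}$.** Put $Z=X\oplus Y$, $k=\ell+t+1$, and
$$S=\{g\in G:\ gZ=Z,\ ga\in a+Z\}=(GL(Z)\times H_0)\,N_Z(V).$$
This group acts on $Z\oplus Ea$, for which we use the ordered basis
$$y_1,\dots,y_{t-1};\ \ e_1,\dots,e_\ell,\ y_t,\ a .$$
It also acts on $(Z+Ea)^\perp/Z\cong D_0$. The two actions give a surjection $\varphi:S\to\mathcal P_k\times H_0$. So $T=\tau_{\ker\varphi}$ is a representation of $\mathcal P_k\times H_0$.

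Let $Z_1\subset Z$ be spanned by a nonempty initial segment of the basis. The group $N_{Z_1}(V)$ lies in $S$, and $\varphi$ maps it into the unipotent radical of the stabilizer of $Z_1$ in $GL_k(E)$. Since $\tau$ is supercuspidal, $\tau_{N_{Z_1}(V)}=0$. Hence (F3) applies and gives
$$T\cong\mathcal K_k\otimes\Sigma$$
for some representation $\Sigma$ of $H_0$.

An element of $\ker\varphi$ fixes $e_1,\dots,e_\ell$ and $a$. So it lies in $R$ and is killed by $\chi$. Its image in $H$ acts trivially on $Y$ and on $(Y+D_0)/Y$, and so lies in $N_Y(D)$. Therefore the surjective $H_0$-map $\tau\to\omega\to\kappa\otimes\eta$ factors through $T$. It follows that $\eta$ is a quotient of $\Sigma$.

Lemma 5 with $j=t-1$ now gives a surjection
$$\tau\to\mathcal K_k\otimes\Sigma\to\kappa'\otimes\eta.\tag{4}$$
In our ordered basis, $\varphi$ maps $Q'U'$ into $L\times H_0$, as follows:

- it is the evident inclusion on $GL(Y')\times H_0$;
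- it is trivial on $N_{Y'}(D')$;
- it sends $u\in U'$ to an element of $L\times\{1\}$ with $g=1$ and $\theta(z)=\chi'(u)$.

So (4) induces a nonzero $Q'$-map $\tau_{U',\chi'}\to\kappa'\otimes\eta$. Frobenius reciprocity gives a nonzero $H'$-map $\tau_{U',\chi'}\to\omega'$.

**Step 3: irreducibility.** If $t=1$, then $\omega'=\eta$ is irreducible. Let $t\ge2$.

We first show that $H_0\ne SO(1,1)$. Otherwise, adding an isotropic line of $D_0$ to $Y$ gives a space $Y^+$ such that $GL(Y)\times H_0=GL_t\times GL_1$ is a Levi subgroup of $GL(Y^+)$. Some irreducible subquotient of $\omega_{N_{Y^+}(D)}$ has supercuspidal support on this Levi subgroup. By (F3) it is a full induced representation. So its Jacquet module for the stabilizer of a line is also nonzero. Then the same holds for $\omega$, contrary to the choice of $t$.

Thus $H_0$ has compact centre, and every unramified character of $GL(Y')\times H_0$ comes from $GL(Y')$. By (F4), $\omega'$ is irreducible when $\kappa'$ is a suitable unramified twist of the Steinberg representation. ∎

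*Proof of Theorem 1.* Apply Theorem 2(i) to the classical factor of $\rho$. It shows that $\omega$ is compact, so Theorem 2(ii) applies. Let $P_*$ be the lower parabolic subgroup with Levi factor $M_*$. Induction in stages and (F5) give
$$J_M\big(\operatorname{Ind}_{P_*\cap M}^M\rho\big)\cong J_G\big(\operatorname{Ind}_{P_*}^G\rho\big)\cong J_{M_*}(\rho)\cong\mathbb C .$$
Since $J_M$ is exact, exactly one composition factor $\pi$ has $J_M(\pi)\ne0$. Statements (a) and (b) hold for it by Theorem 2(ii). ∎

## 7. Comparison with the conventions of [FG]

**Data.** The Bessel data of [FG], whose stabilizer $M_\chi$ is reductive, are ours after rescaling the $e_i$. Their $M_\chi$ is our $H$. They take $G$ split orthogonal or quasi-split unitary.

**Functionals.** In [FG] one induces from an upper triangular parabolic subgroup $P_\theta$ and integrates $f(w_\theta^{-1}u)$. The translation $f\mapsto f(w_\theta^{-1}\,\cdot)$ turns this into our setting. It replaces $w$ by $w_{\theta'}ww_\theta^{-1}$, and it conjugates the model of $\pi$, which does not affect compactness of $\omega$.

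Their Bessel functional is written as a limit of integrals over compact subgroups. It satisfies (1) on the open cell, so it equals ours by the uniqueness in (a). Our construction does not use that limit.

**Minimality.** In [FG, Definition 1.5], the vector $a$ is normalized to the form $\alpha e_{\ell+1}+\beta f_{\ell+1}$. The definition forbids models for data $(e_1,\dots,e_{\ell+1};a')$ such that $\chi'=\chi$ on the simple root groups of $U$ and $\omega'$ is a component (that is, a constituent) of $\omega|_{H'}$.

Suppose $y,y^*,\omega'$ violate our condition. By Witt's theorem there is $g\in G(\operatorname{span}(a,y,y^*))$ with $g(\alpha y+\beta y^*)=a$. There is then $h\in G(W)$ with $hgy=e_{\ell+1}$ and $hgy^*=f_{\ell+1}$. The element $g$ centralizes $H'$, and $h$ fixes $a$, so $h\in H$.

Conjugate the deeper model by $hg$, and then by an element of $(E^\times)^{\ell+1}$ to adjust $\chi'$ on the simple root groups. The result is a model forbidden in [FG]. So their hypothesis implies ours, and Theorem 1 contains their main theorem.

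**Factorization.** Suppose $A(\nu,\pi,w)$ is factored into standard intertwining operators and $\lambda$ is transported along the factors. Iterating (2) gives the product formula for $C$, which is [FG, Corollary 3.9].

**Scope.** Theorems 2.1 and 3.6 of [FG] are also stated for minimal models of non-supercuspidal representations, where $\omega$ need not be compact. That additional case does not enter their main theorem, and we do not reprove it.
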